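\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\N}{\mathcal N}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Sour}{\mathrm{Sour}}
\newcommand{\Sens}{\mathrm{Sens}}
\newcommand{\range}{\mathrm{range}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Theorem]{Definition}
\newtheorem{Note}[Theorem]{Note}
\newtheorem{Question}[Theorem]{Question}

\title{A Short Proof of Prior-free\\ Collusion-proof Implementation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\citet{Cs25} showed that universally feasible utility targets can be guaranteed against collusion by a dynamic mechanism that does not know the initial types.
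We prove this lifting theorem directly, with one telescoping sum of simulated welfares in place of the Guaranteed Utility Mechanism.
We also give short, self-contained proofs of the transfer-free version and of the approximation factors $0.872$ and $0.779$ for single-good allocation.
Both factors come from a single inequality, and their numerical verification can be done by hand.
\end{abstract}

\section{Introduction}

\citet{Cs25} constructed collusion-proof dynamic mechanisms for players whose initial types are private.
His main structural result is a lifting theorem.
Give each player a target that depends only on her weight and her own initial type.
If, for every initial profile, some policy produces enough expected welfare to cover the sum of the targets, then one budget-balanced mechanism lets every player secure her target, whatever the others do.
The same paper has a transfer-free version and two approximation bounds for allocating a single good.
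We reprove these four results, his Theorems~4.4, 5.7, 6.2 and~6.3, from the definitions.

The known proof of the lifting theorem has two layers.
The inner layer is the Guaranteed Utility Mechanism (GUM) of \citet{CLRT}.
Its shortest analysis known to us is in \citet[Section~5]{Cs21}.
One fixes an efficient policy, computes each player's anticipated payoff after every partial history, lets each pair of players settle the effects of their reports on these payoffs, and checks a martingale property.
The outer layer runs GUM for the reported initial profile and corrects its guarantees by balanced constants.

Our proof has one step.
After play has ended, keep the first $k$ entries of the public record, simulate the rest, and let $W_k$ be the resulting welfare.
Credit $W_k-W_{k-1}$ to the author of entry $k$.
These credits telescope, which balances the budget.
A truthful entry is distributed like a simulated one, so its credit has mean zero.
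There are no anticipated payoffs to compute and no pairwise accounts, and the policy need not be efficient.
The mechanism only has to sample from the reported environment.

The idea of processing reports one at a time is taken from GUM and its predecessors \citep{Cs06,Cs21}.
Related balanced mechanisms are those of \citet{CR85}, \citet{AS13} and \citet{Sa18}.
For an efficient policy, our transfers averaged over the simulations differ from those of GUM only by constants and by equal sharing of the effect of public randomness; such sharing also appears in \citet{CV26}.
\citet{LOFBT26} use sampled pairwise externalities in a scheduling problem.
Comparing consecutive half-real, half-simulated records is the hybrid argument of cryptography \citep{GM84}.
Our contribution to the lifting theorem is the observation that this argument, applied to total welfare, is the whole proof.

The largest saving is in the application.
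There one has to show that no allocation rule gives every player more than $1.283$ times her fair floor, or more than $1.147$ times it under share constraints.
The only proofs we know are those of \citet{Cs25}; the later paper \citet{Cs26} quotes the first bound.
They use a Bernoulli reduction in rank space, two majorization lemmas, a capacity-atom reduction, an obstacle lemma and two interval-arithmetic computations, one of which is a global minimization.
We keep their starting point, a capacity inequality for threshold events, and integrate it against a monotone weight.
Each bound then follows from one explicit weight and a sum of four numbers.

\section{Illustrative example: one round of allocation}

There are $n$ players with independent nonnegative values for one good.
Player $i$ first reports a distribution function $\widehat F_i$ with finite mean, then learns her value and reports $\widehat V_i$.
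Her target is the fair floor $f_i=\frac1n\int_0^\infty(1-\widehat F_i^{\,n})$.
The mechanism draws independent samples $\widetilde V_j\sim\widehat F_j$ and sets
\[
 W_k=\max\bigl(\widehat V_1,\dots,\widehat V_k,\widetilde V_{k+1},\dots,\widetilde V_n\bigr)\qquad(0\le k\le n).
\]
A player with the highest report gets the good and pays her report, $W_n$.
Every player $i$ receives
\[
 f_i+(W_i-W_{i-1})+\frac1n\Bigl(W_0-\sum_jf_j\Bigr).
\]
These amounts add up to $W_n$, so the budget is balanced.
If $i$ is truthful, the displayed amount is her utility.
Its second term has mean zero, since $\widehat V_i$ and $\widetilde V_i$ have the same law and are independent of the other arguments.
Its third term has nonnegative mean, since $\E W_0=\int_0^\infty(1-\prod_j\widehat F_j)\ge\sum_jf_j$ by the AM--GM inequality.

\section{The general setup}\label{sec:setup}

We use the model of \citet{Cs25}.
The players are $\N=\{1,\dots,n\}$ and the periods are $0,1,\dots,T$.
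Period $t$ has a verifiable public state $\theta_{0,t}$ and private types $\theta_{i,t}$.
The players announce reports $\widehat\theta_{i,t}$, after which a public decision $x_{0,t}$ and private decisions $x_{i,t}$ are taken.
Given the past, the next state has the product law
\begin{equation}\label{eq:product}
 \mu_0(\theta_{0,t},x_{0,t})\times\prod_{i\in\N}\mu_i(\theta_{0,t},\theta_{i,t},x_{0,t},x_{i,t}).
\end{equation}
Player $i$ has utility
\[
 U_i=\sum_{t=1}^Tv_i(\theta_{0,t},\theta_{i,t},x_{0,t},x_{i,t})+y_i,
\]
where the transfers satisfy $\sum_iy_i=0$.
We pay them all in period $T$.
Initial types range over a set $\Xi$.
A \emph{decision policy} chooses all decisions, possibly at random, from the history of states and decisions.

\paragraph{Strategies.}
A player is \emph{truthful} if she reports all her types correctly, including the initial one, and takes the private decisions that the mechanism recommends.
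A \emph{collusive strategy} against $i$ is a joint randomized strategy of the other players.
It may use the entire history, except that for $t\ge1$ their period-$t$ reports are chosen without seeing $i$'s period-$t$ type or report.

\paragraph{The record.}
Our mechanisms select a policy $\chi$ from the initial reports.
In each period they apply $\chi$ to the recorded history, announce the resulting decision vector $\widehat x_t$, and carry out its public component.
The \emph{record} is the list
\[
 H=\Bigl(\widehat x_0,\ \bigl(\theta_{0,t},\widehat\theta_{1,t},\dots,\widehat\theta_{n,t},\widehat x_t\bigr)_{t=1}^T\Bigr).
\]
The outcome of any lottery used by $\chi$ is included in the decision entry.
Let $m$ be the number of entries.
Let $K_i$ be the set of positions of $i$'s reports, and let $K_0$ contain the remaining positions.
Write $W^i(H)$ for the total valuation of $i$ computed from the recorded types and decisions, and put $W=\sum_iW^i$.

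Given the initial public state, the initial reports and the earlier entries, each entry has an \emph{anticipated law}.
For a decision it is the law prescribed by $\chi$.
For a state or a report it is the appropriate factor of~\eqref{eq:product}, evaluated at the recorded data.
To \emph{simulate} an entry is to draw it from this law with fresh randomness.
Define
\[
 H_k=\text{the first $k$ entries of $H$, followed by $m-k$ simulated entries}.
\]
Thus $H_m=H$, while $H_0$ is a run of $\chi$ from the reported initial profile.

All maps, including the selection of $\chi$, are taken to be measurable, and each $W^i$ is taken to be integrable under simulation from every partial record.
These conventions are also needed to define GUM.

\begin{Lemma}[Truthful entries]\label{lem:truthful}
Let $i$ be truthful and let the others use any collusive strategy.
Then $W^i(H)$ is her true total valuation.
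For $k\in K_0\cup K_i$, entry $k$ has its anticipated law, conditionally on everything reported or recorded before position $k$.
\end{Lemma}

\begin{proof}
The record gives $\theta_{0,t},\theta_{i,t},x_{0,t},x_{i,t}$ correctly, and $v_i$, $\mu_0$, $\mu_i$ depend on nothing else.
This proves the first claim.
It also shows that, given the history through period $t-1$, both $\theta_{0,t}$ and $\theta_{i,t}$ have their anticipated laws.
By~\eqref{eq:product} and the restriction on collusive strategies, $\theta_{i,t}$ is conditionally independent of the period-$t$ public state and of the others' period-$t$ reports.
Decision entries have their anticipated law by construction.
\end{proof}

\section{Prior-free mechanisms with transfers}

Weight vectors $\alpha$ satisfy $\alpha_i\ge0$ and $\sum_i\alpha_i=1$.

\begin{Def}
A target function $f:[0,1]\times\Xi\to\R$ is \textbf{universally feasible} if, for all weights and all initial type profiles, some policy has expected total valuation at least $\sum_if(\alpha_i,\theta_{i,0})$.
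\end{Def}

\begin{Def}
A target function $f$ is \textbf{implementable in guaranteed utilities} if each weight vector admits a revelation mechanism with the following property.
Every player $i$ has a strategy, chosen without knowing the others' initial types, such that $\E U_i\ge f(\alpha_i,\theta_{i,0})$ for all their initial types and all collusive strategies.\footnote{With unbounded valuations, a coalition that randomizes over ever larger reports can leave $\E U_i$ undefined, under GUM as well as here. The inequality is required whenever $\E U_i$ exists in $[-\infty,\infty]$.}
\end{Def}

\begin{Theorem}[Lifting with transfers]\label{thm:tu}
Every universally feasible target function is implementable in guaranteed utilities.
\end{Theorem}

\begin{proof}
Given the initial reports, put $f_j=f(\alpha_j,\widehat\theta_{j,0})$ and run a policy $\chi$ that witnesses feasibility for the reported profile.
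When play is over, generate $H_0,\dots,H_m$ and set
\[
 W_k=W(H_k),\qquad \Delta_j=\sum_{k\in K_j}(W_k-W_{k-1})\qquad(0\le j\le n).
\]
Pay player $i$
\begin{equation}\label{eq:transfer}
 y_i=f_i-W^i(H)+\Delta_i+\frac1n\Bigl(\Delta_0+W_0-\sum_{j\in\N}f_j\Bigr).
\end{equation}
Since $\Delta_0+\dots+\Delta_n=W(H)-W_0$, the transfers always sum to zero.

Let $i$ be truthful, and condition on the initial reports.
By Lemma~\ref{lem:truthful}, her valuation cancels $-W^i(H)$, so
\begin{equation}\label{eq:utility}
 U_i=f(\alpha_i,\theta_{i,0})+\frac1n\Bigl(W_0-\sum_{j\in\N}f_j\Bigr)+\Delta_i+\frac{\Delta_0}{n}.
\end{equation}
By the same lemma, $H_k$ and $H_{k-1}$ have the same law for $k\in K_0\cup K_i$.
Hence $\E\Delta_i=\E\Delta_0=0$.
The choice of $\chi$ gives $\E W_0\ge\sum_jf_j$, and so $\E U_i\ge f(\alpha_i,\theta_{i,0})$.
Here we took expectations term by term, which is valid for bounded valuations.
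The following note covers the unbounded case.
\end{proof}

\begin{Note}[Deterministic transfers and unbounded valuations]\label{note:average}
In~\eqref{eq:transfer}, replace each $W_k$ by its average $M_k$ over the simulated entries.
The transfers become functions of the record and still telescope.
Let $S_k$ be the right side of~\eqref{eq:utility} with this replacement and with only the increments at positions at most $k$ retained.
Let $\mathcal F_k$ be generated by the initial reports and the first $k$ entries.
Then $S_0\ge f(\alpha_i,\theta_{i,0})$, $S_m=U_i$, and $\E(S_k\mid\mathcal F_{k-1})=S_{k-1}$ by Lemma~\ref{lem:truthful}.
Jensen's inequality gives $\E S_k^{\pm}\le\E U_i^{\pm}$.
If $\E U_i$ exists, one of these two bounds is finite, so the tower rule applies and $\E U_i=\E S_0$.
\end{Note}

\section{Prior-free mechanisms without transfers}

Now $y\equiv0$ and the weights are positive.
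Let $M_k^j$ be the average of $W^j(H_k)$ over the simulated entries.
If $i$'s period-$t$ report is at position $k$, its GUM externality on $j$ is $\gamma_{i\to j,t}=M^j_k-M^j_{k-1}$.
Let $\range(\theta)$ be the supremum minus the infimum of the one-period valuations that a player with initial type $\theta$ can have.

\begin{Def}
Let $\Sour,\Sens:\Xi\to[0,\infty)$.
The triple $(f_T,\Sour,\Sens)$ is \textbf{universally feasible} if, for all weights and every reported initial profile, some policy satisfies $M_0^i\ge f_T(\alpha_i,\widehat\theta_{i,0})$ for all $i$, and
\[
 |\gamma_{i\to j,t}|\le\Sour(\widehat\theta_{i,0})\,\Sens(\widehat\theta_{j,0})
\]
for all $i\ne j$, all $t$ and all records.
\end{Def}

\citet[Theorem~5.7]{Cs25} proves the next statement under the further hypothesis that the witnessing policy maximizes a positively weighted sum of utilities.
We use his budgets, and we replace over-budget reports by simulated ones, as in the transfer-free GUM of \citet{CLRT}.
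The direct argument does not need the further hypothesis.

\begin{Theorem}[Lifting without transfers]\label{thm:ntu}
If $(f_T,\Sour,\Sens)$ is universally feasible, then a transfer-free mechanism implements in guaranteed utilities the levels
\[
 f_T(\alpha_i,\theta_{i,0})-\sqrt T\ln(T/\alpha_i)\,\Sens(\theta_{i,0})
 -\range(\theta_{i,0})\exp\Bigl(\frac{\Sour(\theta_{i,0})^2}{2\alpha_i^2}\Bigr).
\]
\end{Theorem}

\begin{proof}
Write $\Sour_j$, $\Sens_j$, $\range_j$ for the values at $\widehat\theta_{j,0}$, and put
\[
 B_{ij}=\alpha_i\sqrt T\ln(T/\alpha_j)\,\Sens_j.
\]
Run a witnessing policy for the reported profile, processing each period's reports in order.
Accept a report of $i$ if, for every $j\ne i$, the externalities on $j$ of this report and of her previously accepted reports total at least $-B_{ij}$.
Otherwise record a simulated entry.

Let $i$ be truthful; we may assume $\range_i<\infty$.
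First consider the \emph{lenient game}, in which her reports are always accepted.
The proof of Lemma~\ref{lem:truthful} applies to this game, since the processing of earlier positions does not use her current type.
In the identity
\[
 U_i=M_0^i+\sum_{k=1}^m(M^i_k-M^i_{k-1}),
\]
the positions in $K_0\cup K_i$ contribute zero in expectation.
So do the positions of rejected reports, because the replacement is drawn after the rejection.
The accepted reports of each $j\ne i$ contribute at least $-B_{ji}$.
Hence, in the lenient game,
\[
 \E U_i\ge f_T(\alpha_i,\theta_{i,0})-\sqrt T\ln(T/\alpha_i)\,\Sens_i.
\]

In that game the $\gamma_{i\to j,t}$ are martingale differences bounded by $C=\Sour_i\Sens_j$.
For $\eta>0$, the process $\exp(-\eta\sum_{t\le s}\gamma_{i\to j,t}-s\eta^2C^2/2)$ is therefore a nonnegative supermartingale.
Its maximal inequality, with $\eta=1/(\alpha_i\sqrt T\,\Sens_j)$, gives
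\[
 \P\Bigl(\min_{s\le T}\sum_{t\le s}\gamma_{i\to j,t}<-B_{ij}\Bigr)
 \le e^{-\eta B_{ij}+T\eta^2C^2/2}
 =\frac{\alpha_j}{T}\exp\Bigl(\frac{\Sour_i^2}{2\alpha_i^2}\Bigr).
\]
If $\Sens_j=0$, this event is empty.
Run the real and the lenient game with the same randomness.
They coincide unless one of these events occurs, and then $i$'s utilities differ by at most $T\,\range_i$.
Summing over $j\ne i$ gives the last term.
\end{proof}

\section{A quantitative application: allocating a single good}

\subsection{The single-round problem and the fair floor}

Let the weights be positive.
Let $V_i\ge0$ be independent integrable values with distribution functions $F_i$ and quantile functions $Q_i$.
An allocation rule selects at most one winner, possibly at random, from the values.
In this section and in the appendix, $U_i=\E[V_i\mathbf 1\{i\text{ wins}\}]$.
The \emph{fair floor} is
\begin{equation}\label{eq:floor}
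 g_i=\int_0^1Q_i(s)\,s^{1/\alpha_i-1}\dd s
 =\alpha_i\int_0^\infty\bigl(1-F_i(z)^{1/\alpha_i}\bigr)\dd z.
\end{equation}
The two expressions agree because $Q_i(s)>z$ if and only if $s>F_i(z)$.

The rank rule of \citet{Cs25} attains these levels.
Write $V_i=Q_i(R_i)$ with independent uniform ranks $R_i$, randomizing within atoms, and let the largest $R_i^{1/\alpha_i}$ win.
Given $R_i=s$, player $i$ wins with probability $\prod_{j\ne i}s^{\alpha_j/\alpha_i}=s^{1/\alpha_i-1}$.
Thus $U_i=g_i$ and $\P(i\text{ wins})=\alpha_i$.

In the repeated problem of \citet{FBT}, values are driven by Markov chains, taken here to be independent across players.
Apply the rank rule in each period, with the marginal laws determined by the initial types.
This shows that the sum of a player's fair floors over the periods is universally feasible, a player of weight zero having floor zero.
Theorem~\ref{thm:tu} implements it.\footnote{Here $\E U_i$ exists against every collusive strategy if we use the highest-value policy and Note~\ref{note:average}. Indeed, $\Delta_0=0$, and each increment in $\Delta_i$ is bounded in absolute value by a sum of conditional expectations of $i$'s own values.}

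\subsection{Upper bounds}

The next two theorems give the approximation factors $1/1.283\approx0.779$ and $1/1.147\approx0.872$.

\begin{Theorem}[Quota-free bound]\label{thm:free}
No allocation rule satisfies $U_i>1.283\,g_i$ for all $i\in\N$.
\end{Theorem}

\begin{Theorem}[Quota-constrained bound]\label{thm:quota}
No allocation rule satisfies both $\P(i\text{ wins})\le\alpha_i$ and $U_i>1.147\,g_i$ for all $i\in\N$.
\end{Theorem}

Appendix~\ref{app:bounds} derives both from Lemma~\ref{lem:weight}.
In each case the weight in that lemma is chosen so that player $i$ contributes at least $\alpha_i$ to the left side, while the right side is less than~$1$.

\section{Open questions}

The mechanism of Theorem~\ref{thm:tu} can be run by sampling alone, but that of Theorem~\ref{thm:ntu} uses exact averages.
We do not know whether this difference is necessary in the general model; compare \citet{LOFBT26} for scheduling.

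\begin{Question}
Can the levels of Theorem~\ref{thm:ntu} be guaranteed, up to constants in the error terms, with a bounded number of simulated runs per report?
\end{Question}

\appendix

\section{A capacity proof of the two upper bounds}\label{app:bounds}

Fix $\lambda>1$ and suppose that some rule has $U_i>\lambda g_i$ for every $i$.
For $t>0$ put
\[
 u(t)=\lambda(1-e^{-t}),\qquad \Phi(t)=\frac{u(t)}t,\qquad G(t)=u(t)-tu'(t).
\]
The function $G$ is positive and increasing, since $G(0+)=0$ and $G'=-tu''>0$.
Also $|\Phi'|=G/t^2$, and $\Phi$ decreases from $\lambda$ to $0$.
Let $t_0$ solve $\Phi(t_0)=1$.

\subsection{The common inequality}

The first lemma is the subset-capacity inequality of \citet{Cs25}, an instance of the easy direction of the theorem of \citet{Bo91}.
It can be read off from the original instance.

\begin{Lemma}[Thresholds]\label{lem:threshold}
There are $\tau_i\in(0,\infty)$ such that $\alpha_iu(\tau_i)\le\P(i\text{ wins})$ for every $i$, and
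\[
 \sum_{i\in S}\alpha_iu(\tau_i)\le1-\exp\Bigl(-\sum_{i\in S}\alpha_i\tau_i\Bigr)\qquad(S\subseteq\N).
\]
\end{Lemma}

\begin{proof}
Compare $U_i=\int_0^\infty\P(i\text{ wins},\,V_i>z)\dd z$ with~\eqref{eq:floor}.
For some $z_i$, the event $E_i=\{V_i>z_i\}$ satisfies
\[
 \P(i\text{ wins},\,E_i)>\lambda\alpha_i\bigl(1-(1-\P(E_i))^{1/\alpha_i}\bigr).
\]
In particular $\P(E_i)>0$.
If $\P(E_i)=1$, intersect $E_i$ with a new independent event of probability just below $1$, which preserves the strict inequality.
Define $\tau_i$ by $\P(E_i)=1-e^{-\alpha_i\tau_i}$, so that the right side is $\alpha_iu(\tau_i)$.
There is at most one winner, so the left sides for $i\in S$ sum to at most $\P(\bigcup_{i\in S}E_i)$.
The $E_i$ are independent, and the claim follows.
\end{proof}

Integrating such inequalities against monotone weights is a standard stochastic dominance step; for reduced forms, compare \citet{HR15}.

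\begin{Lemma}[Weighted capacity]\label{lem:weight}
For every nonincreasing $\omega:(0,\infty)\to[0,\infty)$,
\begin{equation}\label{eq:weight}
 \sum_{i\in\N}\alpha_i\,\tau_i\int_{\tau_i}^\infty\omega\,|\Phi'|\dd t
 \ \le\ \int_{t_0}^\infty\omega\,|\Phi'|\ln\frac1\Phi\dd t.
\end{equation}
\end{Lemma}

\begin{proof}
Write $\omega=\int_0^\infty\mathbf 1\{\omega>r\}\dd r$.
By Tonelli's theorem it suffices to treat the indicator of $(0,b)$, where $0<b\le\infty$.
Put $s=\Phi(b)$, $S=\{i:\tau_i<b\}$ and $A=\sum_{i\in S}\alpha_i\tau_i$.
By Lemma~\ref{lem:threshold}, the left side is
\[
 \sum_{i\in S}\alpha_iu(\tau_i)-sA\le1-e^{-A}-sA.
\]
The supremum of the last expression over $A\ge0$ is $0$ if $s\ge1$, and is $1-s+s\ln s=\int_s^1\ln(1/z)\dd z$ if $s<1$.
The substitution $z=\Phi(t)$ shows that this is the right side.
\end{proof}

To evaluate the right side, let
\[
 h(t)=\frac{\mathrm d}{\mathrm dt}\ln\frac1{\Phi(t)}=\frac1t-\frac1{e^t-1}>0.
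\]
Integration by parts gives, for $b>t_0$,
\begin{equation}\label{eq:parts}
 \int_{t_0}^b\frac1{t^2}\ln\frac1{\Phi(t)}\dd t=\int_{t_0}^b\frac{h(t)}t\dd t+\frac{\ln\Phi(b)}b.
\end{equation}
The partial fraction expansion of $\coth$ reads $\frac12-h(t)=\sum_{k\ge1}2t/(4\pi^2k^2+t^2)$.
Apply $c^{-1}-t^2c^{-2}\le(c+t^2)^{-1}\le c^{-1}$ to each term.
With $\zeta(2)=\pi^2/6$ and $\zeta(4)=\pi^4/90$, this yields
\begin{equation}\label{eq:h}
 \frac t{12}-\frac{t^3}{720}\le\frac12-h(t)\le\frac t{12}.
\end{equation}

\subsection{The quota-free bound}

We use two classical integrals.
The first is Binet's formula for $\ln\Gamma(z)$ at $z=1$ \citep[\S12.31]{WW}.
The second is the expansion of the exponential integral \citep[\S5.1]{AbSt}, in which $a>0$ and $\gamma_{\rm E}$ is Euler's constant:
\begin{align*}
 \int_0^\infty\Bigl(\frac12-h(t)\Bigr)\frac{e^{-t}}t\dd t&=1-\frac12\ln2\pi,\\
 \int_a^\infty\frac{e^{-t}}t\dd t-\int_0^a\frac{1-e^{-t}}t\dd t&=-\gamma_{\rm E}-\ln a.
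\end{align*}

\begin{proof}[Proof of Theorem~\ref{thm:free}]
Let $\lambda=1.283$ and take $\omega=1/G$.
Then $\omega|\Phi'|=t^{-2}$, so the left side of~\eqref{eq:weight} is $\sum_i\alpha_i=1$.
Put $a=25/48$.
From $e^{-a}<0.59403$ we get $u(a)>0.52085>a$, so $t_0>a$.
Letting $b\to\infty$ in~\eqref{eq:parts}, we obtain $1\le\int_a^\infty h(t)\dd t/t$.

Since $h\Phi=|\Phi'|$, we have $\int_0^\infty h(t)(1-e^{-t})\dd t/t=1$.
Subtracting Binet's integral gives $\int_0^\infty(h(t)-e^{-t}/2)\dd t/t=\frac12\ln2\pi$.
Add half of the second classical integral and use~\eqref{eq:h}:
\begin{align*}
 1\le\int_a^\infty\frac{h(t)}t\dd t
 &=\frac{\ln2\pi-\gamma_{\rm E}-\ln a}2+\int_0^a\frac{\frac12-h(t)}t\dd t\\
 &\le\frac{\ln2\pi-\gamma_{\rm E}-\ln a}2+\frac a{12}\\
 &<\frac{1.83788-0.57721+0.65233}2+0.04341=0.99991.
\end{align*}
This is a contradiction.
\end{proof}

\subsection{The quota-constrained bound}

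The share constraints bound the $\tau_i$ from above, and this allows us to cut off the weight.

\begin{proof}[Proof of Theorem~\ref{thm:quota}]
Let $\lambda=1.147$.
Lemma~\ref{lem:threshold} gives $u(\tau_i)\le1$, that is,
\[
 \tau_i\le\bar\tau:=\ln(1147/147)<2.055.
\]
Put
\[
 b=0.86,\qquad\sigma=\Phi(b)/e,\qquad\ell(t)=u(t)-\sigma t.
\]
From $e^{-0.86}>0.42316$ we get $\sigma<0.28303$ and $\Phi(b)<1$.
From $e^{-0.28}<0.7558$ we get $u(0.28)>0.28$.
Hence $0.28<t_0<b<\bar\tau$.
Moreover, $\ell(b)=(e-1)\sigma b>0$ and
\[
 \ell(\bar\tau)-\ell(b)=1-\sigma\bigl(\bar\tau+(e-1)b\bigr)>1-0.28303\cdot3.533>0.
\]
As $\ell$ is concave, it follows that $\ell\ge\ell(b)$ on $[b,\bar\tau]$ and that $\ell'(b)\ge0$.
In particular $G(b)=\ell(b)-b\ell'(b)\le\ell(b)$.
Let $c$ solve $\Phi(c)=\sigma$; then $c>\bar\tau$, because $\ell(\bar\tau)>0$.
Thus
\[
 \omega(t)=\begin{cases}1/G(t),&0<t\le b,\\ 1/\ell(b),&b<t\le c,\\ 0,&t>c\end{cases}
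\]
is nonincreasing, and
\[
 \tau\int_\tau^\infty\omega\,|\Phi'|\dd t=
 \begin{cases}
 \tau\bigl(\frac1\tau-\frac1b\bigr)+\frac\tau b=1,&0<\tau\le b,\\[3pt]
 \ell(\tau)/\ell(b)\ge1,&b\le\tau\le\bar\tau.
 \end{cases}
\]
So the left side of~\eqref{eq:weight} is at least $1$.
By~\eqref{eq:parts} and the substitution $z=\Phi(t)$ on $[b,c]$, its right side is
\[
 \int_{t_0}^b\frac{h(t)}t\dd t+\frac{\ln(e\sigma)}b+\frac1{(e-1)\sigma b}\int_\sigma^{e\sigma}\ln\frac1z\dd z
 =\int_{t_0}^b\frac{h(t)}t\dd t+\frac{e-2}{(e-1)b}.
\]
Using $t_0>0.28$ and~\eqref{eq:h}, we conclude that
\begin{align*}
 1&\le\frac12\ln\frac{0.86}{0.28}-\frac{0.58}{12}+\frac{0.86^3}{2160}+\frac{e-2}{0.86\,(e-1)}\\
 &<0.5611-0.0483+0.0003+0.4861=0.9992,
\end{align*}
a contradiction.
\end{proof}

\end{document}
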